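\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\PIdeg}{PIdeg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
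\newcommand{\mff}{\mathfrak f}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Pfaffians and centers of skew polynomial rings]
{Pfaffians and the classification of centers of PI skew polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the center of a PI skew polynomial ring in any number of
variables from the principal Pfaffians of its parameter matrix. This
gives explicit conditions for the center to be regular, a
hypersurface, a complete intersection, or Gorenstein. It extends
results of Chan, Gaddis, Won, and Zhang from dimension at most four
to all dimensions, and answers their question on hypersurfaces and
complete intersections. We also determine which commutative rings
occur as such centers.
\end{abstract}

\maketitle

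\setcounter{section}{-1}
\section{Introduction}

Let $\kk$ be a field and let $\mathbf p=(p_{ij})$ be a
multiplicatively antisymmetric $n\times n$ matrix over $\kk$. The
skew polynomial ring $\kk_{\mathbf p}[x_1,\dots,x_n]$ has relations
$x_jx_i=p_{ij}x_ix_j$, and it is PI exactly when the $p_{ij}$ are
roots of unity. In that case its center is a toric ring of dimension
$n$. This paper concerns two problems: to read off the singularities
of the center from $\mathbf p$, and to decide which toric rings arise.

Chan, Young, and Zhang gave a determinantal test, for any $n$, for the
center to be a polynomial ring \cite[Theorem 0.3]{CYZ}. Chan, Gaddis,
Won, and Zhang \cite{CGWZ1} studied the center as the fixed ring of the
\emph{ozone group}, the group of automorphisms fixing the center
pointwise (see also \cite{CGWZ2}). They reduced the Gorenstein property
and Auslander's Theorem to the knowledge of certain integers
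$\mff_1,\dots,\mff_n$, and described an algorithm for finding these
integers. Carrying it out for $n\leq 4$, they obtained explicit
conditions on the parameters \cite[Theorems 0.5, 0.7, and 0.13]{CGWZ1}.
They left open a formula for the $\mff_i$, the classification for
$n\geq 5$, and conditions for the center to be a hypersurface or a
complete intersection \cite[Section 6]{CGWZ1}. We settle these problems.

We use the following notation, in which $[n]=\{1,\dots,n\}$ and
$o(-)$ denotes the order of a group element.

\begin{hypothesis}\label{hyp}
Let $n\geq2$, let $S=\kk_{\mathbf p}[x_1,\dots,x_n]$ be PI, and let
$Z$ be its center. Write $p_{ij}=\xi^{b_{ij}}$, where $\xi$ is a
primitive $\ell$th root of unity and $B=(b_{ij})$ is a skew-symmetric
integer matrix. Put
\[
\theta=B/\ell,\qquad K=\{\bu\in\ZZ^n\mid \theta\bu\in\ZZ^n\},\qquad
\mff_i=\gcd\{u_i\mid \bu\in K\}.
\]
Let $\phi_i$ be the automorphism $x_j\mapsto p_{ij}x_j$ of $S$, so that
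$o(\phi_i)=\lcm_j o(p_{ij})$, and let
$O=\langle\phi_1,\dots,\phi_n\rangle$.
\end{hypothesis}

The center is spanned by the monomials $x^{\bu}$ with
$\bu\in K\cap\NN^n$. Since $\ell\ZZ^n\subseteq K$, the $\mff_i$ are
the integers of \cite{CGWZ1}, and $O$ is the ozone group considered
there.

\begin{definition}\label{def:pf}
For $I\subseteq[n]$ of even size, let $\theta_I$ be the principal
submatrix of $\theta$ indexed by $I$, with $\pf(\theta_\emptyset)=1$.
Let $r$ be the least common denominator of all the rational numbers
$\pf(\theta_I)$, and let $r_i$ be the least common denominator of those
with $i\notin I$. Put $P_I=r\pf(\theta_I)\in\ZZ$. For
$T=\{t_1<\dots<t_s\}\subseteq[n]$ of odd size, put
\[
\bv_T=\sum_{k=1}^s(-1)^{k-1}P_{T\setminus\{t_k\}}\,\be_{t_k}\in\ZZ^n,
\]
where $\be_1,\dots,\be_n$ is the standard basis.
\end{definition}

\begin{theorem}\label{thm:center}
Assume Hypothesis~\ref{hyp}.
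\begin{enumerate}
\item The group $K$ is generated by the vectors $\bv_T$.
\item $[\ZZ^n:K]=r^2$. Hence $\PIdeg S=r$ and $\PIdeg S/(x_i)=r_i$.
\item For every $i$,
\[
\mff_i=\gcd\{P_I\mid i\notin I\}=\frac{r}{r_i}
=\frac{\PIdeg S}{\PIdeg S/(x_i)}.
\]
\end{enumerate}
\end{theorem}

Part (2) is essentially known. It restates the formula of De Concini
and Procesi for the PI degree \cite{DCP}, and the group generated by
the $\pf(\theta_I)$ appears in Elliott's computation of the trace on
$K_0$ of a noncommutative torus \cite{El}. Part (3) is the formula asked
for in \cite{CGWZ1}. It also gives the relation between the PI degree
and the ozone invariants sought in \cite[Question 6.1(3)]{CGWZ1}.

Section~\ref{sec:pre} contains background on toric rings.
Theorem~\ref{thm:center} is proved in Section~\ref{sec:pf}. The other
results, described below, are proved in
Sections~\ref{sec:pf}--\ref{sec:real}, and Section~\ref{sec:q} contains
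some comments and questions.

\subsection{Auslander's Theorem, regular center, and Gorenstein center}
One says that \emph{Auslander's Theorem holds} for $(S,O)$ if the
natural map $S\# O\to\End_Z(S)$ is bijective.

\begin{theorem}\label{thm:gor}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}
\item Suppose $\operatorname{char}\kk=0$. Auslander's Theorem holds for
$(S,O)$ if and only if $r_1=\dots=r_n=r$.
\item $Z$ is regular if and only if $r_1\cdots r_n=r^{n-2}$.
\item $Z$ is Gorenstein if and only if
\[
\sum_{j=1}^n b_{ij}\,\frac{r}{r_j}\equiv0\pmod{\ell}
\quad\text{for all } i.
\]
\end{enumerate}
\end{theorem}

This removes the restriction $n\leq4$ from
\cite[Theorems 0.5, 0.7, and 0.13]{CGWZ1}. Part (2) is a numerical
alternative to the regularity tests in \cite[Theorem 0.3]{CYZ} and
\cite[Theorem 0.6]{CGWZ1}.

\subsection{Hypersurface and complete intersection centers}
The next two theorems answer \cite[Question 6.1(1)]{CGWZ1} for all $n$.
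We count a polynomial ring as a hypersurface. Put
\[
m_i=\frac{o(\phi_i)}{\mff_i},\qquad
h=\frac{o(\phi_1)\cdots o(\phi_n)}{r^2},\qquad
d_{ij}=\gcd_{T}\left(\frac{(\bv_T)_i}{\mff_i}
-\frac{(\bv_T)_j}{\mff_j}\right)\quad(i\neq j).
\]
These are positive integers, and Theorem~\ref{thm:center}(3) makes
them explicit functions of $B$ and $\ell$.

\begin{theorem}\label{thm:hyp}
Assume Hypothesis~\ref{hyp}. Then $Z$ is a hypersurface if and only if
the congruences in Theorem~\ref{thm:gor}(3) hold and $m_i\in\{1,h\}$
for all $i$. In this case $Z$ is regular if $h=1$, and otherwise
\[
Z\cong\kk[z_1,\dots,z_n,y]\Big/\Big(y^h-\prod_{m_i=h}z_i\Big).
\]
\end{theorem}

\begin{theorem}\label{thm:ci}
Assume Hypothesis~\ref{hyp}. Then $Z$ is a complete intersection if and
only if both of the following hold.
\begin{enumerate}
\item For all distinct $i,j,k$, at least two of $d_{ij},d_{ik},d_{jk}$
are equal.
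\item $r^2=\mff_1\cdots\mff_n\prod_{j=2}^n\max_{i<j}d_{ij}$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:ci} uses Watanabe's classification of the
abelian groups whose invariant rings are complete intersections
\cite{Wa}.

\subsection{Rings that occur as centers}
By a \emph{lattice} we mean a subgroup $L\subseteq\ZZ^n$ of finite
index. We call $L$ \emph{primitive} if each coordinate projection
$L\to\ZZ$ is onto, and we write $R_L=\kk[L\cap\NN^n]$. Over $\CC$, the
rings $R_L$ with $L$ primitive are the abelian quotient singularities.
Every center $Z$ has this form [Lemma~\ref{lem:toric}], but not every
$R_L$ is a center.

\begin{definition}\label{def:paired}
Let $L\subseteq\ZZ^n$ be a lattice and let $p$ be a prime. Let $c_i$ be
the image of $\be_i$ in $C=(\ZZ^n/L)\otimes\ZZ_{(p)}$. We say that $L$
is \emph{paired at $p$} if the indices can be renumbered so that
\[
\langle c_{2k-1}\rangle\cap\langle c_{2k}\rangle=0
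\quad\text{in}\quad C/\langle c_1,\dots,c_{2k-2}\rangle
\qquad\text{for all } 1\leq k\leq n/2.
\]
The renumbering may depend on $p$.
\end{definition}

\begin{theorem}\label{thm:real}
Suppose $\kk$ contains roots of unity of every order, and let $L$ be a
primitive lattice. Then $R_L$ is isomorphic to the center of a PI skew
polynomial ring if and only if $L$ is paired at every prime.
\end{theorem}

For complete intersections the answer depends on the parity of $n$.
Call $L$ \emph{decomposable} if $L=L'\oplus L''$, where
$L'\subseteq\ZZ^I$ and $L''\subseteq\ZZ^{[n]\setminus I}$ for some
nonempty proper subset $I$ of $[n]$. In that case
$R_L\cong R_{L'}\otimes R_{L''}$.

\begin{theorem}\label{thm:parity}
Suppose $\kk$ contains roots of unity of every order, and let $n\geq2$.
\begin{enumerate}
\item Let $L\subseteq\ZZ^n$ be a primitive lattice such that $R_L$ is a
complete intersection. Then $R_L$ is the center of a PI skew polynomial
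ring if and only if $n$ is odd or $L$ is decomposable.
\item The singular hypersurfaces that are centers of PI skew polynomial
rings in $n$ variables are exactly the rings
\[
\kk[z_1,\dots,z_n,y]/(y^h-z_1\cdots z_s),\qquad h\geq2,\quad 2\leq s\leq n,
\]
where $s=n$ is excluded when $n$ is even.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{sec:pre}

This section collects standard facts about the rings $R_L$. For
$J\subseteq[n]$ write $\one_J=\sum_{j\in J}\be_j$, and put
$\one=\one_{[n]}$. For a lattice $L$, let $L_J\subseteq\ZZ^J$ be its
projection to the coordinates in $J$.

\begin{lemma}\label{lem:toric}
Assume Hypothesis~\ref{hyp} and put
$L=\diag(\mff_1,\dots,\mff_n)^{-1}K$. Then $L$ is a primitive lattice
and $Z\cong R_K\cong R_L$. Moreover, $(\PIdeg S)^2=[\ZZ^n:K]$.
\end{lemma}

\begin{proof}
In the quantum torus $Q=S[x_1^{-\ell},\dots,x_n^{-\ell}]$ we have
$x_i^{-1}x^{\bu}x_i=\xi^{(B\bu)_i}x^{\bu}$. So the center of $Q$ is
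spanned by the $x^{\bu}$ with $\bu\in K$. The monomials attached to a
basis of $K$ give a $\ZZ^n$-graded isomorphism from the group algebra
$\kk[K]$ onto this center, which restricts to $R_K\cong Z$. The
lattice $L$ is primitive by the definition of the $\mff_i$, and
rescaling the coordinates identifies $K\cap\NN^n$ with $L\cap\NN^n$.
Finally, $Q$ is a central localization of $S$, and it is free over its
center on monomials representing the cosets of $K$.
\end{proof}

We call this $L$ the \emph{lattice of $S$}.

For any lattice $L$, the monoid $L\cap\NN^n$ generates $L$ as a group
and has a unique minimal generating set. This set contains the first
nonzero point of the monoid on each coordinate axis, and its size $N$
is the embedding dimension of $R_L$. Let $\mathfrak a$ be the kernel of
the corresponding surjection $\kk[t_1,\dots,t_N]\to R_L$. Then $R_L$ is
regular if and only if $N=n$. It is a \emph{hypersurface} if
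$N\leq n+1$, and a \emph{complete intersection} if $\mathfrak a$ has
$N-n$ minimal generators.

These properties do not depend on $\kk$. To see this for the last one,
fix $\bu\in L$. The component $\mathfrak a_{\bu}$ is spanned by the
differences of monomials of degree $\bu$, and
$((t_1,\dots,t_N)\mathfrak a)_{\bu}$ is spanned by the differences of
such monomials that share a variable. So the number of minimal
generators of degree $\bu$ is determined by the number of connected
components of a graph that does not involve $\kk$.

\begin{lemma}\label{lem:gor}
Let $L\subseteq\ZZ^n$ be a primitive lattice.
\begin{enumerate}
\item $R_L$ is regular if and only if $L=\ZZ^n$.
\item $R_L$ is Gorenstein if and only if $\one\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $N=n$, then $L$ is generated by multiples of the $\be_i$, and
primitivity gives $L=\ZZ^n$. The converse is clear.

(2) By the theorem of Danilov and Stanley \cite[Theorem 6.3.5]{BH},
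$R_L$ is Gorenstein if and only if the set of points of $L$ with all
coordinates positive has the form $\bu+(L\cap\NN^n)$. If $\one\in L$,
this holds with $\bu=\one$. Conversely, for each $i$ some element of
$L$ has $i$th coordinate $1$. Adding multiples of $[\ZZ^n:L]\be_j$ for
$j\neq i$ makes its other coordinates positive. So $\bu$, if it
exists, equals $\one$.
\end{proof}

For the lattice of $S$, Lemma~\ref{lem:gor} is contained in
\cite[Theorems 0.6 and 0.11]{CGWZ1} when $\operatorname{char}\kk=0$.

\section{Pfaffians and central monomials}\label{sec:pf}

In this section we assume Hypothesis~\ref{hyp}. Vectors of signed
Pfaffians like $\bv_T$ are familiar from the Buchsbaum--Eisenbud
complex \cite{BE}. The change of coordinates in
Proposition~\ref{pro:pivot} is the one underlying Tucker's principal
pivot transform (see \cite{Ts}).

\begin{lemma}\label{lem:expand}
Let $T\subseteq[n]$ have odd size. Then $(\theta\bv_T)_j=0$ if $j\in T$,
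and $(\theta\bv_T)_j=\pm P_{T\cup\{j\}}$ if $j\notin T$. In particular,
$\bv_T\in K$.
\end{lemma}

\begin{proof}
Let $\theta'$ be the skew-symmetric matrix formed from the rows and
columns $j,t_1,\dots,t_s$ of $\theta$, in this order. Expansion along
the first row gives
\[
r\pf(\theta')=\sum_{k=1}^s(-1)^{k-1}\theta_{jt_k}P_{T\setminus\{t_k\}}
=(\theta\bv_T)_j.
\]
If $j\in T$, then $\theta'$ has two equal rows, so
$\pf(\theta')^2=\det\theta'=0$. Otherwise $\theta'$ is obtained from
$\theta_{T\cup\{j\}}$ by permuting the indices.
\end{proof}

Write $I\triangle j$ for the symmetric difference of $I$ and $\{j\}$,
and put $K_{(p)}=K\otimes\ZZ_{(p)}$.

\begin{proposition}\label{pro:pivot}
Let $p$ be a prime and let $I$ be a subset of even size with
$p\nmid P_I$. Then $\bv_{I\triangle1},\dots,\bv_{I\triangle n}$ is a
basis of $K_{(p)}$, and $[\ZZ_{(p)}^n:K_{(p)}]$ is the $p$-part of $r^2$.
\end{proposition}

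\begin{proof}
Define a linear map $\pi\colon\QQ^n\to\QQ^n$ by
\[
\pi(\bu)_i=\begin{cases}(\theta\bu)_i& i\in I,\\ u_i& i\notin I.\end{cases}
\]
If the indices in $I$ are listed first, its matrix is block triangular,
with diagonal blocks $\theta_I$ and the identity. Thus
$\det\pi=(P_I/r)^2\neq0$. By the definition of $K$, we have
$\pi(K_{(p)})\subseteq\ZZ_{(p)}^n$. We claim that
\begin{equation}\label{eq:pivot}
\pi(\bv_{I\triangle j})=\pm P_I\,\be_j\qquad\text{for all } j.
\end{equation}

Suppose first that $j\notin I$, and let $T=I\cup\{j\}$. By
Lemma~\ref{lem:expand}, $\theta\bv_T$ vanishes on $I$. Outside $I$, the
only nonzero coordinate of $\bv_T$ is the $j$th, which is $\pm P_I$.

Now suppose that $j\in I$, and let $T=I\setminus\{j\}$. Then $\bv_T$
vanishes outside $I$. By Lemma~\ref{lem:expand}, $\theta\bv_T$ vanishes
on $T$ and has $j$th coordinate $\pm P_I$. This proves
\eqref{eq:pivot}.

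Since $P_I$ is a unit of $\ZZ_{(p)}$, the injective map
$\pi\colon K_{(p)}\to\ZZ_{(p)}^n$ sends the $\bv_{I\triangle j}$ to a
basis. So it is bijective, and these vectors form a basis of $K_{(p)}$.
The index of $K_{(p)}=\pi^{-1}(\ZZ_{(p)}^n)$ is the $p$-part of
$\det\pi^{-1}=r^2/P_I^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
The subgroup of $\QQ$ generated by the $\pf(\theta_I)$ contains $1$, so
it equals $\frac1r\ZZ$. Hence $\gcd_I P_I=1$, and
Proposition~\ref{pro:pivot} applies at every prime for a suitable $I$.
This gives (1) and the equality $[\ZZ^n:K]=r^2$. By
Lemma~\ref{lem:toric}, $\PIdeg S=r$. The same statement for the skew
polynomial ring $S/(x_i)$, which is trivial if that ring has one
variable, gives $\PIdeg S/(x_i)=r_i$. This proves (2).

The $i$th coordinate of $\bv_T$ is $\pm P_{T\setminus\{i\}}$ if $i\in T$,
and is zero otherwise. So $\mff_i=\gcd\{P_I\mid i\notin I\}$ by (1). The
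$\pf(\theta_I)$ with $i\notin I$ generate $\frac1{r_i}\ZZ$, so this gcd
is $r/r_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gor}]
(1) By \cite[Theorem 0.4]{CGWZ1}, Auslander's Theorem holds for $(S,O)$
if and only if $\mff_i=1$ for all $i$. (For commutative $S$ both
statements are trivially true.) Apply Theorem~\ref{thm:center}(3).

(2) The lattice $L$ of $S$ has index
$r^2/\prod_i\mff_i=r_1\cdots r_n/r^{n-2}$ in $\ZZ^n$. Apply
Lemma~\ref{lem:gor}(1).

(3) We have $\one\in L$ if and only if $(r/r_1,\dots,r/r_n)\in K$.
Apply Lemma~\ref{lem:gor}(2).
\end{proof}

\begin{example}
Choose $\ell$ minimal, so that $\ell$ and the $b_{jk}$ have no common
factor. Put $\beta_i=\gcd(\ell,\{b_{jk}\mid j,k\neq i\})$. For $n=3$,
Theorem~\ref{thm:center} gives $\mff_i=\beta_i$. For $n=4$ it gives
$\mff_i=\ell\beta_i/\gcd(\ell,\pf(B))$. So Theorem~\ref{thm:gor}(3)
recovers \cite[Theorem 0.13]{CGWZ1}. For $n=5$, let $\gamma_i$ be the
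Pfaffian of $B$ with row and column $i$ deleted. Then
\[
r=\frac{\ell^2}{\gcd(\ell,\gamma_1,\dots,\gamma_5)},\qquad
\mff_i=\frac{\gcd(\ell\beta_i,\gamma_i)}{\gcd(\ell,\gamma_1,\dots,\gamma_5)}.
\]
\end{example}

\section{Hypersurface center}\label{sec:hyp}

In this section we assume Hypothesis~\ref{hyp}. Let $L$ be the lattice
of $S$, and put $M=L\cap\NN^n$. The least positive multiple of $\be_i$
in $K$ is $o(\phi_i)\be_i$, so the least one in $L$ is $m_i\be_i$. If
$L_0=\bigoplus_i\ZZ m_i\be_i$, then Theorem~\ref{thm:center}(2) gives
$[L:L_0]=h$.

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
If $h=1$, then $L=L_0$, and so $L=\ZZ^n$ by primitivity. Then $Z$ is
regular and all the stated conditions hold. Assume from now on that
$h>1$. Then $J=\{i\mid m_i>1\}$ is nonempty and $Z$ is not regular.
Since $\be_i\in L$ for $i\notin J$, the ring $Z$ is Gorenstein if and
only if $\one_J\in L$.

Suppose that $Z$ is a hypersurface. The minimal generators of $M$ are
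then the $m_i\be_i$ and one more vector $\bu$. A hypersurface is
Gorenstein, so $\one_J\in M$. No $m_i\be_i$ can occur in an expression
of $\one_J$ as a sum of generators. Thus $\one_J$ is a multiple of
$\bu$, and so $\bu=\one_J$.

Choose $i\in J$ with $m_i$ minimal. The vector $m_i\one_J-m_i\be_i$ lies
in $M$ and has $i$th coordinate zero, so it is a sum of generators
$m_j\be_j$. Hence $m_j\mid m_i$, and therefore $m_j=m_i$, for all
$j\in J$. The group $L/L_0$ is generated by $\one_J$, which has order
$m_i$. So $m_i=h$.

Conversely, suppose that $\one_J\in L$ and that $m_j=h$ for all $j\in J$.
Then $\one_J$ has order $h$ in $L/L_0$, so it generates this group.
Given $\bu\in M$, choose $0\leq t<h$ with $\bu-t\one_J\in L_0$. For
$j\in J$ we have $u_j\geq0$ and $u_j\equiv t\pmod h$, so
$\bu-t\one_J\in L_0\cap\NN^n$. Thus $M$ is generated by the $m_i\be_i$
and $\one_J$. This gives a surjection
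\[
\kk[z_1,\dots,z_n,y]\Big/\Big(y^h-\prod_{j\in J}z_j\Big)\longrightarrow R_L.
\]
Both rings are domains of dimension $n$, so it is an isomorphism.
\end{proof}

\begin{remark}\label{rem:two}
If $Z$ is a singular hypersurface, then $|J|\geq2$. Indeed, if
$J=\{i\}$, then $\be_i=\one_J\in L$, contradicting $m_i>1$.
\end{remark}

\section{Complete intersection center}\label{sec:ci}

We first recall Watanabe's theorem. A \emph{special datum} is a family
$\mathcal D$ of nonempty subsets of $[n]$, with a positive integer
weight $w(J)$ for each $J\in\mathcal D$, subject to the following
conditions. Here the \emph{children} of $J$ are the maximal members of
$\mathcal D$ properly contained in $J$.
\begin{itemize}
\item $\mathcal D$ contains all singletons, and any two of its members
are nested or disjoint.
\item The maximal members have weight $1$.
\item If $J\subsetneq J'$, then $w(J')$ is a proper divisor of $w(J)$.
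\item All children of a given member have the same weight.
\end{itemize}
For $i\neq j$, let $w_{ij}=w_{ji}$ be the weight of the largest member
containing $i$ but not $j$. We call $(w_{ij})$ the \emph{array} of the
datum. Let $G_{\mathcal D}\subseteq\SL_n(\CC)$ be generated by the
diagonal matrices with $\zeta$ in position $i$, $\zeta^{-1}$ in position
$j$, and $1$ elsewhere, where $i\neq j$ and $\zeta^{w_{ij}}=1$.

\begin{theorem}[{\cite{Wa}; see also \cite[Theorem 5.3]{DHZ}}]\label{thm:wa}
Let $G\subseteq\SL_n(\CC)$ be a finite abelian group. Its ring of
polynomial invariants is a complete intersection if and only if $G$ is
conjugate in $\GL_n(\CC)$ to $G_{\mathcal D}$ for some special datum.
\end{theorem}

We restate this in terms of congruences. Call a symmetric array
$w=(w_{ij})_{i\neq j}$ of positive integers \emph{isosceles} if, for all
distinct $i,j,k$, two of $w_{ij},w_{ik},w_{jk}$ are equal and divide the
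third. For such $w$ and an integer $t\geq1$, write $i\sim_t j$ if $i=j$
or $w_{ij}>t$. This is an equivalence relation. For any symmetric array
$w$ of positive integers, put
\[
L(w)=\{\bu\in\ZZ^n\mid u_i\equiv u_j\pmod{w_{ij}}\text{ for all } i\neq j\}.
\]
This lattice contains $\one$, so it is primitive.

\begin{lemma}\label{lem:datum}
The arrays of special data are exactly the isosceles arrays.
\end{lemma}

\begin{proof}
Take a special datum and distinct $i,j,k$. Consider the children of the
smallest member containing all three indices, or the maximal members if
there is no such member. These sets are disjoint and have a common
weight $t$. They cover $\{i,j,k\}$, and one of them contains exactly one
of the indices, say $k$. Then $w_{ik}=w_{jk}=t$ and $t\mid w_{ij}$.

Conversely, let $w$ be isosceles. Let $\mathcal D$ consist of the
classes of all the relations $\sim_t$. It contains the singletons, and
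its members are nested or disjoint. Put
$w(J)=\max\{w_{ij}\mid i\in J,\ j\notin J\}$, or $w(J)=1$ if $J=[n]$. The
maximal members are the classes of $\sim_1$, and they have weight $1$.

Let $J\in\mathcal D$ have at least two elements, and let $t$ be the least
$w_{ij}$ with $i,j\in J$. Then $w(J)<t$. The children of $J$ are the
classes of $\sim_t$ in $J$. There are at least two of them, and
$w_{ij}=t$ whenever $i$ and $j$ lie in different children. So every
child has weight $t$. If $J\neq[n]$, write $w(J)=w_{ij}$ with $i\in J$
and $j\notin J$, and choose $k\in J$ with $w_{ik}=t$. Since
$w_{ij}<w_{ik}$, the isosceles condition gives $w(J)\mid t$. Thus we
have a special datum, and its array is $w$.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $w$ be isosceles.
\begin{enumerate}
\item For every nonempty $I\subseteq[n]$, we have $L(w)_I=L(w|_I)$.
\item $[\ZZ^n:L(w)]=\prod_{j=2}^n\max_{i<j}w_{ij}$.
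\item $\gcd\{u_i-u_j\mid\bu\in L(w)\}=w_{ij}$ for $i\neq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(u_k)_{k\in I}\in L(w|_I)$ and let $j\notin I$. Choose $i\in I$ with
$w_{ij}$ maximal. For $k\in I\setminus\{i\}$ we have $w_{kj}\leq w_{ij}$,
so $w_{kj}$ divides both $w_{ij}$ and $w_{ik}$. Hence an integer $u_j$
extends the given vector to an element of $L(w|_{I\cup\{j\}})$ if and only
if $u_j\equiv u_i\pmod{w_{ij}}$. Adding one index at a time proves (1)
and (2). Part (3) follows from (1) with $I=\{i,j\}$.
\end{proof}

\begin{proposition}\label{pro:ci}
Let $L$ be a primitive lattice. Then $R_L$ is a complete intersection if
and only if $L=L(w)$ for an isosceles array $w$.
\end{proposition}

\begin{proof}
By Section~\ref{sec:pre} we may take $\kk=\CC$. Let $G$ be the
annihilator of $L$ in the diagonal torus $(\CC^\times)^n$. Then $L$ is the
annihilator of $G$, and $R_L$ is the invariant ring of $G$. Either of the
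two conditions implies $\one\in L$, the first by Lemma~\ref{lem:gor}(2).
So we may assume $G\subseteq\SL_n(\CC)$.

Two finite diagonal groups that are conjugate differ by a permutation of
the coordinates, because a representation determines its multiset of
characters. The annihilator of $G_{\mathcal D}$ is $L(w)$, where $w$ is
the array of the datum. Now apply Theorem~\ref{thm:wa} and
Lemma~\ref{lem:datum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
Let $L$ be the lattice of $S$ and put $d=(d_{ij})$. By
Theorem~\ref{thm:center},
\[
d_{ij}=\gcd\{u_i-u_j\mid\bu\in L\}\quad\text{and}\quad
[\ZZ^n:L]=r^2/(\mff_1\cdots\mff_n).
\]
In particular, $L\subseteq L(d)$ and $\gcd(d_{ij},d_{jk})\mid d_{ik}$.
So condition (1) says that $d$ is isosceles. Given (1),
Lemma~\ref{lem:ext}(2) shows that condition (2) says $L=L(d)$. On the
other hand, if $L=L(w)$ with $w$ isosceles, then $w=d$ by
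Lemma~\ref{lem:ext}(3). The theorem follows from
Proposition~\ref{pro:ci}.
\end{proof}

For $n=3$ we have $r_k=o(p_{ij})$, where $\{i,j,k\}=[3]$, and
$r=\lcm(r_1,r_2,r_3)$. The criterion then takes a simpler form.

\begin{corollary}\label{cor:three}
Assume Hypothesis~\ref{hyp} with $n=3$. Then $Z$ is a complete
intersection if and only if it is Gorenstein and at least two of
$\gcd(r_1,r_2)$, $\gcd(r_1,r_3)$, $\gcd(r_2,r_3)$ are equal. In
particular, if $\ell$ is a prime power, then every Gorenstein center is
a complete intersection.
\end{corollary}

\begin{proof}
We may assume that $Z$ is Gorenstein. Then $L_{\{1,2\}}$ contains
$(1,1)$, so its index in $\ZZ^2$ is $d_{12}$. The group
$\ZZ^2/K_{\{1,2\}}\cong\ZZ^3/(K+\ZZ\be_3)$ has order $r^2/o(\phi_3)$, and
$o(\phi_3)=\lcm(r_1,r_2)$. Hence
\[
d_{12}=\frac{r^2}{\mff_1\mff_2\lcm(r_1,r_2)}=\gcd(r_1,r_2),
\]
and similarly for $d_{13}$ and $d_{23}$. If two of these are equal, then
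$d$ is isosceles, so $\max(d_{13},d_{23})=\lcm(d_{13},d_{23})$. Therefore
\[
d_{12}\max(d_{13},d_{23})=\gcd(r_1,r_2)\gcd(\lcm(r_1,r_2),r_3)
=\frac{r_1r_2r_3}{r}=\frac{r^2}{\mff_1\mff_2\mff_3}.
\]
So condition (2) of Theorem~\ref{thm:ci} follows from condition (1).
\end{proof}

\begin{example}
Each of the following centers is Gorenstein by Theorem~\ref{thm:gor}.

(1) Let $n=3$, $\ell=24$, and $(b_{12},b_{13},b_{23})=(4,6,9)$, as in
\cite[Example 5.2(3)]{CGWZ1}. Then $(r_1,r_2,r_3)=(8,4,6)$, with pairwise
gcds $4,2,2$. So $Z$ is a complete intersection. It is not a
hypersurface, since $(m_1,m_2,m_3)=(4,4,2)$.

(2) Let $n=3$, $\ell=6$, and $(b_{12},b_{13},b_{23})=(4,1,3)$. Then
$(r_1,r_2,r_3)=(2,6,3)$, with pairwise gcds $2,1,3$. So $Z$ is not a
complete intersection. Here condition (2) of Theorem~\ref{thm:ci} holds
and condition (1) fails.

(3) Let $n=4$, $\ell=5$, and
$(b_{12},b_{13},b_{14},b_{23},b_{24},b_{34})=(1,2,2,-1,2,1)$. Then
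$\pf(B)=-5$, so $r=5$ and every $\mff_i$ is $1$. The coordinates of
$\bv_{\{1,2,3\}}=(-1,-2,1,0)$ are distinct modulo $5$, so every $d_{ij}$
is $1$. Here condition (1) holds and condition (2) fails.
\end{example}

\section{Rings that occur as centers}\label{sec:real}

In this section $\kk$ contains roots of unity of every order. We begin
by restating Definition~\ref{def:paired}. Fix a prime $p$, a subset
$I\subseteq[n]$, and distinct $i,j\in I$. Say that $\{i,j\}$
\emph{splits in $L_I$} if, for $a,b\in\ZZ_{(p)}$,
\[
a\be_i+b\be_j\in L_I\otimes\ZZ_{(p)}\quad\Longrightarrow\quad
a\be_i,\ b\be_j\in L_I\otimes\ZZ_{(p)}.
\]
We have $C/\langle c_k\mid k\notin I\rangle=(\ZZ^I/L_I)\otimes\ZZ_{(p)}$.
So $L$ is paired at $p$ if and only if, after renumbering,
$\{2k-1,2k\}$ splits in $L_{\{2k-1,\dots,n\}}$ for all $k\leq n/2$. In
this form the condition is clearly unchanged when $L$ is replaced by
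$\diag(f_1,\dots,f_n)L$, for positive integers $f_i$.

\begin{proposition}\label{pro:nec}
Assume Hypothesis~\ref{hyp}. The lattice of $S$ is paired at every prime.
\end{proposition}

\begin{proof}
It suffices to treat $K$. The form $\bu^T\theta\bv$ induces a
nondegenerate alternating $\QQ/\ZZ$-valued pairing on $\ZZ^n/K$, and
hence on its $p$-part. We show that, in any finite abelian $p$-group $G$
with such a pairing, any list of generators $c_1,\dots,c_n$ can be
ordered as in Definition~\ref{def:paired}.

This is trivial if $G=0$. Otherwise $n\geq2$. Renumber so that the order
$q$ of the value $(c_1,c_2)$ is maximal among those of the $(c_i,c_j)$.
Then $q$ kills every value of the pairing, so $qG=0$ by nondegeneracy.
If $ac_1+bc_2$ is orthogonal to $c_1$ and $c_2$, then $q$ divides $a$ and
$b$. Hence $\langle c_1\rangle\cap\langle c_2\rangle=0$, and the pairing
is nondegenerate on $W=\langle c_1,c_2\rangle$. It follows that
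$G=W\oplus W^\perp$. So $G/W\cong W^\perp$ again has a nondegenerate
alternating pairing. It is generated by the images of $c_3,\dots,c_n$,
and we finish by induction on $n$.
\end{proof}

\begin{proposition}\label{pro:suf}
Every primitive lattice $L\subseteq\ZZ^n$ that is paired at all primes
is the lattice of a PI skew polynomial ring.
\end{proposition}

\begin{proof}
We rescale $L$ so that the quotient group admits a nondegenerate
alternating pairing. Fix a prime $p$ dividing $[\ZZ^n:L]$, and number the
indices as in Definition~\ref{def:paired}. Put $s=\lfloor n/2\rfloor$.
Call $\{2k-1,2k\}$ the $k$th block for $k\leq s$. If $n$ is odd, call
$\{n\}$ the $(s+1)$st block. Let $F_k\subseteq\ZZ_{(p)}^n$ be spanned by
the $\be_i$ in the first $k$ blocks, and put $\Lambda=L\otimes\ZZ_{(p)}$.

The splitting condition says that the image of $\Lambda\cap F_k$ in
$F_k/F_{k-1}$ has a basis of the form $p^{\delta_j}\be_j$, with $j$
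running over the $k$th block. For odd $n$ this also holds for the last
block, and there $\delta_n=0$ because $L$ is primitive. Hence $\Lambda$
has a basis
\[
p^{\delta_j}\be_j+\by_j\qquad(j\in[n]),
\]
where $\by_j\in F_{k-1}$ if $j$ is in the $k$th block.

Put $\delta=\max_j\delta_j$ and $\lambda_k=(s+1-k)\delta$. For $j$ in the
$k$th block, put $a_j=\lambda_k-\delta_j\geq0$. If $i$ lies in block
$k'<k$, then $a_i\geq\lambda_{k'+1}\geq\lambda_k$. Therefore
\[
\diag(p^{a_1},\dots,p^{a_n})\,(p^{\delta_j}\be_j+\by_j)
=p^{\lambda_k}(\be_j+\by_j')\quad\text{with } \by_j'\in F_{k-1}.
\]
The vectors $\be_j+\by_j'$ form a basis of $\ZZ_{(p)}^n$, and
$\lambda_{s+1}=0$. So
\begin{equation}\label{eq:symm}
\ZZ_{(p)}^n/\diag(p^{a_1},\dots,p^{a_n})\Lambda
\cong\bigoplus_{k=1}^s(\ZZ/p^{\lambda_k}\ZZ)^2.
\end{equation}

Return to the original numbering, and write $a_j(p)$ for the exponent
attached to the index $j$. Put $f_j=\prod_p p^{a_j(p)}$, where $p$ runs
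over the primes dividing $[\ZZ^n:L]$, and let $K=\diag(f_1,\dots,f_n)L$.
At a given prime $p$, the factors coming from other primes act by an
automorphism of $\ZZ_{(p)}^n$. So by \eqref{eq:symm}, $\ZZ^n/K$ is a direct
sum of groups $(\ZZ/q\ZZ)^2$. Each of these has the nondegenerate
alternating pairing $((a,b),(a',b'))\mapsto(ab'-a'b)/q\in\QQ/\ZZ$, so
$\ZZ^n/K$ has such a pairing too.

Lift its values on the pairs $(\be_i,\be_j)$ to a rational skew-symmetric
matrix $\theta$. By nondegeneracy,
$K=\{\bu\in\ZZ^n\mid\theta\bu\in\ZZ^n\}$. Write $\theta=B/\ell$ with $B$
integral, choose a primitive $\ell$th root of unity $\xi$, and set
$p_{ij}=\xi^{b_{ij}}$. Since $L$ is primitive, the resulting skew
polynomial ring has $\mff_j=f_j$. So its lattice is $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Sufficiency follows from Proposition~\ref{pro:suf} and
Lemma~\ref{lem:toric}. Conversely, suppose $R_L\cong R_{L'}$, where $L'$
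is the lattice of a PI skew polynomial ring. By a theorem of Gubeladze
\cite{Gu}, normal affine monoids whose monoid algebras are isomorphic as
$\kk$-algebras are isomorphic. So the two lattices have the same rank
$n$, and $L\cap\NN^n\cong L'\cap\NN^n$.

This isomorphism extends to an isomorphism $L\to L'$ that matches the
facets of the two cones. It therefore matches the surjective linear
forms to $\ZZ$ that vanish on a facet and are nonnegative on the cone.
As $L$ and $L'$ are primitive, these forms are the coordinate functions.
So $L$ and $L'$ differ by a permutation of the coordinates, and
Proposition~\ref{pro:nec} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
(1) By Proposition~\ref{pro:ci}, $L=L(w)$ with $w$ isosceles. We first
note that $L$ is decomposable if and only if some $w_{ij}$ equals $1$.
Indeed, if some $w_{ij}=1$, then $L$ decomposes along the classes of
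$\sim_1$. If $L$ decomposes along $I$, then $\one_I\in L$, so $w_{ij}=1$
for $i\in I$ and $j\notin I$.

By Lemma~\ref{lem:ext}(1), $L_I=L(w|_I)$ for all $I$. We claim that, at
every prime, $\{i,j\}$ splits in $L_I$ if $w_{ij}=1$ or if
$w_{ij}=w_{ik}$ for some $k\in I\setminus\{i,j\}$. Suppose that
$a\be_i+b\be_j\in L_I\otimes\ZZ_{(p)}$. Then $w_{ik}$ divides $a$ in
$\ZZ_{(p)}$ for all $k\in I\setminus\{i,j\}$. In either case $w_{ij}$ also
divides $a$, so $a\be_i\in L_I\otimes\ZZ_{(p)}$. This proves the claim. In
particular, any three elements of $I$ include a pair that splits in
$L_I$.

If $n$ is odd, we can therefore start from $I=[n]$ and remove split
pairs until one index remains. So $L$ is paired at every prime.

Suppose $n$ is even and $w_{ab}=1$ for some $a\neq b$. If $n=2$, then
$\{a,b\}$ splits. Otherwise, remove split pairs disjoint from $\{a,b\}$
until $|I|=4$. The relation $\sim_1$ has at least two classes on $I$. If
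one class has three elements, remove a split pair from it. The remaining
pair has $w$-value $1$, so it splits. If all classes have at most two
elements, then $I$ is the union of two pairs with $w$-value $1$. In both
cases $L$ is paired at every prime.

Finally, suppose $n$ is even and $t=\min w_{ij}>1$. The relation $\sim_t$
has at least two classes, and $w_{ij}=t$ for $i,j$ in different classes.
By the isosceles condition, $t$ divides every $w_{ij}$. Let $p$ be a prime
dividing $t$. In any numbering, let $I=\{i,j\}$ be the last pair. Then
$\ZZ^I/L_I$ is cyclic of order $w_{ij}$, and each of $\be_i$ and $\be_j$
generates it. So this pair does not split at $p$, and $L$ is not paired
at $p$. Now (1) follows from Theorem~\ref{thm:real}.

(2) By Theorem~\ref{thm:hyp} and Remark~\ref{rem:two}, a singular
hypersurface center has the displayed form for some $h\geq2$ and
$2\leq s\leq n$. As in the proof of Theorem~\ref{thm:hyp}, this ring is
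$R_{L(w)}$, where $w_{ij}=h$ for $i,j\leq s$ and $w_{ij}=1$ otherwise. The
lattice $L(w)$ is decomposable if and only if $s<n$. Apply (1).
\end{proof}

\begin{example}
Let $L\subseteq\ZZ^n$ be primitive.

(1) If $n=3$, then $R_L$ is a center if and only if the three cyclic
subgroups of $\ZZ^3/L$ generated by $\be_1,\be_2,\be_3$ have trivial
common intersection. This is because nonzero cyclic subgroups of a
$p$-group meet nontrivially exactly when they have the same subgroup of
order $p$.

(2) For any $n$, the ring $R_L[t_1,\dots,t_{n-1}]$ is a center. Its
lattice is $L\oplus\ZZ^{n-1}$. The new indices have $c_i=0$, and we pair
each of them with an old index. So, up to adjoining polynomial
variables, every abelian quotient singularity occurs.
\end{example}

\section{Questions and comments}\label{sec:q}

\begin{remark}
Assume Hypothesis~\ref{hyp} and let $L$ be the lattice of $S$. By the
standard description of divisors on a toric ring
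\cite[Chapters 4 and 6]{BG}, the class group of $Z$ is $\ZZ^n/L$, and the
canonical class is the image of $\one$ up to sign. So $Z$ is always
$\QQ$-Gorenstein (compare \cite[Question 6.1(4)]{CGWZ1}). By
Theorem~\ref{thm:center}, the class group has order
$r_1\cdots r_n/r^{n-2}$, and the order of the canonical class is the
least common denominator of the numbers $\sum_j\theta_{ij}\,r/r_j$ for
$i\in[n]$.
\end{remark}

Our methods depend on the $\ZZ^n$-grading of $S$ and do not extend to
general PI Artin--Schelter regular algebras. For those algebras,
Stafford and Van den Bergh relate the canonical module of the center to
the ramification in codimension one \cite[Lemma 2.5]{SV}. We know of no
counterpart of Theorems~\ref{thm:hyp}, \ref{thm:ci}, or~\ref{thm:real}.

\begin{question}
\begin{enumerate}
\item Which rings $R_L$ are centers of noetherian PI Artin--Schelter
regular algebras? Is $\kk[z_1,\dots,z_4,y]/(y^h-z_1z_2z_3z_4)$ such a
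center for some $h\geq2$?
\item Let $L$ be primitive and paired at every prime. What is the least
PI degree of a skew polynomial ring with center $R_L$?
\end{enumerate}
\end{question}

\end{document}
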